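# The sharp threshold for guessing numbers of odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkins, Rombach and Skerman determined the guessing number of the odd cycle $C_n$ with $s$ colours once $n$ exceeds a threshold $N(s)$. We determine $N(s)$ up to an absolute constant factor for every $s$, and asymptotically for primes and for almost all integers $s$. In particular, $\limsup N(s)/(s\ln s)=1$. These results follow from matching bounds on the guessing number that also hold below the threshold. We also determine the gap between the guessing number and $n/2$ up to an absolute constant factor, for all odd $n\ge5$ and all $s\ge 2$.

## 1. Introduction

Throughout, $n=2k+1\ge5$, $s\ge2$ and $[s]=\{1,\dots,s\}$. A *protocol* on $C_n$ is a family of functions $f_i:[s]^2\to[s]$, $i\in\mathbb Z_n$. A *fixed point* is an $x\in[s]^n$ with $x_i=f_i(x_{i-1},x_{i+1})$ for all $i$. Let $M(n,s)$ be the largest number of fixed points of a protocol. The guessing number, introduced by Riis [8], is $\operatorname{gn}(C_n,s)=\log_sM(n,s)$. Let $a=a(s)$ be the largest divisor of $s$ with $a\le\sqrt s$.

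### Previous results

Christofides and Markström [3] proved that $M(n,s)\le s^{n/2}$, with equality if $s$ is a square. The work of Bar-Yossef, Birk, Jayram and Kol [2] gives $M(n,2)=2^k$ for $n\ge7$. Atkins, Rombach and Skerman [1] proved that, for each $s$,
$$M(2k+1,s)=a\,s^k\tag{1}$$
for all large $k$. They also proved that $M(n,s)\ge s^{n/2}(1-un/s)$ if $u\ge0$ and $s+u$ is a square.

Let $N(s)$ be the least odd $N\ge5$ such that (1) holds for all odd $n\ge N$. The proof in [1] (arXiv version) works for $n\ge7(\delta^{-1}+2)$. There $\delta$ is so small that a base-$s$ entropy deficit of at most $\delta$ forces all probabilities of a distribution on $[s]$ to be within $s^{-3}$ of $1/s$. The resulting bound on $N(s)$ has order at least $s^5\ln s$.

I know of no later improvement. Elishco and Barg [5] study a shift-invariant version of the problem, and Riis [9] treats the limiting exponent for $C_5$ in a more general framework.

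### New results

For an integer $1\le\ell\le\lceil\sqrt s\rceil$, write $s=q\ell+t$ with $0\le t<\ell$. Define
$$w(\ell)=\min\Big(\ell,\frac s\ell\Big),\qquad \theta(\ell)=\frac{t(\ell-t)}{\ell s},\qquad F_s(x)=\max_{1\le\ell\le\lceil\sqrt s\rceil}w(\ell)\,(1-\theta(\ell))^x .$$

**Theorem 1.**

(a) For all $k,s\ge2$, we have $M(2k+1,s)\ge s^kF_s(k)$.

(b) There are absolute constants $c\in(0,1)$ and $k_0$ such that $M(2k+1,s)\le s^kF_s(ck)$ for all $s\ge2$ and $k\ge k_0$.

(c) For every $\delta\in(0,1)$ there is $K$ such that $M(2k+1,s)\le s^kF_s((1-\delta)k)$ for all $s\ge 2$ and $k\ge Ks^{1/4}$.

Taking $\ell=a$ shows that $F_s\ge a$. If $w(\ell)>a$, then $\ell\nmid s$, so $\theta(\ell)>0$. Hence, for $x\ge0$, we have $F_s(x)=a$ exactly when $x\ge T(s)$, where
$$T(s)=\max_{\ell:\ w(\ell)>a}\ \frac{\ln(w(\ell)/a)}{-\ln(1-\theta(\ell))}$$
and an empty maximum is $0$. So Theorem 1 contains (1). It also locates the threshold.

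**Theorem 2.**

(a) There is an absolute constant $C$ such that $2T(s)+1\le N(s)\le C(T(s)+1)$ for all $s$.

(b) For every $\delta>0$, we have $N(s)\le(2+\delta)T(s)+O_\delta(s^{1/4})$. Moreover, $N(s)\sim2T(s)$ as $s\to\infty$ through the primes, and also through a set of integers of density one.

(c) $\displaystyle\limsup_{s\to\infty}\frac{N(s)}{s\ln s}=1$.

For example, $T(m^2+m)=0$, so $N(m^2+m)$ is bounded by an absolute constant. In contrast, $T(m^2-1)\sim m$, so $N(m^2-1)\sim2m$.

The deduction in [1, Section 6] shows that the information defect (optimal index code length) of $C_n$ is $(n+1)/2-\log_sa$ whenever (1) holds. That formula therefore holds for all odd $n\ge(1+o(1))s\ln s$.

The last theorem includes short cycles. Put
$$\Delta(n,s)=n\ln s-2\ln M(n,s)=2\ln s\,\Big(\frac n2-\operatorname{gn}(C_n,s)\Big),$$
and let $D(s)$ be the distance from $s$ to the nearest square.

**Theorem 3.**

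(a) For each odd $n\ge5$ there is $c_n>0$ such that $c_nD(s)/s\le\Delta(n,s)\le2nD(s)/s$ for all $s\ge2$.

(b) Let $\Delta_0=\ln s-2\ln F_s(k)$. There is an absolute constant $c'>0$ such that $c'\Delta_0\le\Delta(n,s)\le\Delta_0$ for all odd $n\ge5$ and all $s\ge2$.

For the pentagon this says that $s^{5/2}-M(5,s)$ has order exactly $s^{3/2}D(s)$. We do not optimise the constants, and we do not determine $M(n,s)$ exactly below the threshold.

### Method

An entropy decomposition from [1, 3] shows that a good protocol loses little on most stretches of the cycle. On such a stretch we find nearly regular $0/1$ matrices whose consecutive products are close to the all-ones matrix $J$. This step is a quantitative counterpart of the "perfect functions" of [1]. It uses a robust form of the classical argument that $A^2=J$ forces regularity (see Knuth [7]). The resulting degree $\ell$ is analogous to a Welch index in symbolic dynamics [6].

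The main new ingredient is the list-decoding inequality (12), which yields the sharp loss $\theta(\ell)$ per two vertices.

## 2. The construction

We will use the elementary bounds
$$\frac{\operatorname{dist}(s,\ell\mathbb Z)}{2s}\le\theta(\ell)\le\frac{\operatorname{dist}(s,\ell\mathbb Z)}s,\qquad\theta(\ell)\le\frac\ell{4s}\le\frac14,\qquad-\ln(1-\theta(\ell))\le2\theta(\ell).\tag{2}$$

**Proof of Theorem 1(a).** As in [1, 3, 5], we label the edges and colour each vertex by the pair of labels on its edges. Each colour is then determined by the two neighbouring colours.

Label the edges in cyclic order by $u_0,v_1,u_1,\dots,v_k,u_k$, where $u_j\in[\ell]$ and $v_j\in[q]\cup\{*\}$. Allow $v_j=*$ only if $u_{j-1},u_j\in[t]$. Every vertex except the one coloured $(u_k,u_0)$ has at most $q\ell+t=s$ possible colours.

The number of labellings is $\mathbf 1^{\mathsf T}G^k\mathbf 1$, where $G=qJ+zz^{\mathsf T}$ is an $\ell\times\ell$ matrix and $z$ is the indicator vector of $[t]$. Since $G$ is positive semidefinite, the spectral theorem and Jensen's inequality give
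$$\mathbf 1^{\mathsf T}G^k\mathbf 1\ge\ell\Big(\frac{\mathbf 1^{\mathsf T}G\mathbf 1}\ell\Big)^k=\ell\Big(q\ell+\frac{t^2}\ell\Big)^k=\ell s^k(1-\theta(\ell))^k.$$
If $\ell^2\le s$, we are done. Otherwise keep only the labellings with the $s$ most frequent values of $(u_k,u_0)$. This retains a proportion at least $s/\ell^2$. ∎

In particular, for every $1\le\ell\le\lceil\sqrt s\rceil$,
$$\Delta(n,s)\le\Delta_0\le|\ln(s/\ell^2)|+4k\theta(\ell).\tag{3}$$

## 3. Tools

### Entropy

Entropies use natural logarithms. Let $X$ be a uniformly random fixed point of an optimal protocol, so that $\Delta=\Delta(n,s)=n\ln s-2H(X)$.

An interval $I$ of the cycle with an even number of vertices splits into two *alternating classes* $S$ and $S'$. Put
$$\varepsilon_S=|S|\ln s-H(X_S)\ge0,\qquad\varepsilon(I)=\varepsilon_S+\varepsilon_{S'}.$$
The next lemma is essentially contained in [1].

**Lemma 4.**

(i) If consecutive disjoint even intervals $I_1,\dots,I_Q$ cover at most $n-5$ vertices, then $\sum_j\varepsilon(I_j)\le\Delta$.

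(ii) For every $i$,
$$\big[\ln s-H(X_i)\big]+\big[2\ln s-H(X_{i-1},X_{i+1})\big]+I(X_{i-1};X_{i+1}\mid X_i)\le\Delta.$$

*Proof.* For an interval $I=[u,v]$ with at least two vertices, put $\Phi(I)=H(X_{[u,v-1]})+H(X_{[u+1,v]})$. Partition the cycle into such intervals. Their last vertices are pairwise non-adjacent, so the remaining coordinates determine $X$. The same holds for their first vertices. By subadditivity,
$$2H(X)\le\sum_I\Phi(I).$$

If $|I|$ is even, then $\Phi(I)=|I|\ln s-\varepsilon(I)$. For five consecutive vertices,
$$\begin{aligned}\Phi([1,5])&\le H(X_1)+H(X_3)+H(X_4\mid X_2,X_3)+H(X_3)+H(X_5)+H(X_2\mid X_3,X_4)\\&=H(X_1)+H(X_3)+H(X_5)+H(X_2,X_4)-I(X_2;X_4\mid X_3)\le5\ln s.\end{aligned}$$
For (i), complete the partition with one interval of five vertices and intervals of two vertices. For (ii), use $[i-2,i+2]$ and intervals of two vertices. ∎

### Hellinger distance

For probability distributions $p,p'$ on a finite set, put $\mathfrak h(p,p')=\sum(\sqrt p-\sqrt{p'})^2$. It is standard that $\sqrt{\mathfrak h}$ is a metric and that $\mathfrak h(p,p')\le\mathrm{KL}(p\|p')$, the relative entropy. We need two further facts.

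**(H1)** Every event $Z$ satisfies $p(Z)\le2p'(Z)+2\mathfrak h(p,p')$. Indeed, $p\le2p'+2(\sqrt p-\sqrt{p'})^2$ pointwise.

**(H2)** For $0<\gamma\le1$, the set where $e^{-\gamma}p'\le p\le e^\gamma p'$ fails has measure at most $9\mathfrak h(p,p')/\gamma^2$ under both distributions. Indeed, on that set
$$(\sqrt p-\sqrt{p'})^2\ge(1-e^{-\gamma/2})^2\max(p,p')\ge\gamma^2\max(p,p')/9.$$

### Approximate factorisations of $J$

For a matrix $A$, let $\|A\|$ be the sum of the absolute values of its entries. We identify subsets of $[s]^2$ with $0/1$ matrices. For a matrix named $A_j$, write $\operatorname{row}_j(x)$ and $\operatorname{col}_j(y)$ for its row and column sums, and $m_j=\|A_j\|/s$ for their common mean.

**Lemma 5.** Let $A_0,\dots,A_3$ be $s\times s$ matrices with entries in $\{0,1\}$, and let $d_0,\dots,d_3>0$ satisfy $d_jd_{j+1}=s$. Suppose that all row and column sums of $A_j$ are at most $\kappa d_j$, and that $\|A_jA_{j+1}-J\|\le\beta s^2$ for $j=0,1,2$. Then there is an integer $\ell$ such that
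$$\sum_x|\operatorname{row}_1(x)-\ell|\le2\kappa\beta d_1s,\qquad\sum_y|\operatorname{col}_3(y)-\ell|\le4\kappa\beta d_1s.$$
Moreover, $|m_0m_1-s|\le(1+4\kappa^2)\beta s$.

*Proof.* We have $A_1J-JA_3=A_1(J-A_2A_3)+(A_1A_2-J)A_3$ and $d_3=d_1$. Hence
$$\sum_{x,y}|\operatorname{row}_1(x)-\operatorname{col}_3(y)|\le2\kappa\beta d_1s^2.$$
Choose $y_0$ with the smallest contribution to this sum and put $\ell=\operatorname{col}_3(y_0)$. This gives the first bound, and the triangle inequality gives the second.

The first bound implies $\sum_x|\operatorname{row}_1(x)-m_1|\le4\kappa\beta d_1s$. Thus $\|A_0A_1\|=\sum_x\operatorname{col}_0(x)\operatorname{row}_1(x)$ differs from $sm_0m_1$ by at most $4\kappa^2\beta s^2$. It also differs from $s^2$ by at most $\beta s^2$. ∎

## 4. Protocols on a path

Consider a path with vertices $1,\dots,2B$ and functions $f_2,\dots,f_{2B-1}:[s]^2\to[s]$. In this section $X$ denotes a random colouring of the path, generated as follows.

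Under the measure $\mu_j$, the vertices with the parity of $j$ are *free* and receive independent uniform colours. Each other vertex $i\in[2,2B-1]$ receives $X_i=f_i(X_{i-1},X_{i+1})$. There are only two such measures, since $\mu_j=\mu_{j+2}$.

A free vertex $i\in[3,2B-2]$ *fails* if $X_i\ne f_i(X_{i-1},X_{i+1})$. The *failure probability* of the measure is the probability that some vertex fails. An *$\ell$-list* is a map $\Lambda$ assigning to each colour a set of at most $\ell$ colours.

**Proposition 6.** For every $\delta\in(0,1)$ there are $B\ge100$ and $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, $s\ge2$ and $\varepsilon=\gamma^3/\sqrt s$. Suppose that both measures have failure probability at most $\varepsilon$, and that their marginals on $[2,2B-1]$ satisfy $\mathfrak h\le2\varepsilon$.

Let $\mu$ be either measure and let $E$ be its failure probability. Then there is an integer $1\le\ell\le\sqrt s+\frac14$ such that:

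(i) $E\ge(1-\delta)B\,\theta(\ell)$.

(ii) After possibly reversing the path, there are free vertices $i_1<i_2<i_3\le2B-2$, at mutual distance at least $4$, and $\ell$-lists $\Lambda_1,\Lambda_2,\Lambda_3$ such that
$$\mu\big(X_{i_j}\notin\Lambda_j(X_{i_j+1})\big)\le6E\qquad(j=1,2,3).$$

*Proof.* Choose a square $B\ge100$ with
$$\frac{B-11-\sqrt B}{1+48/\sqrt B}\ge\Big(1-\frac\delta2\Big)B.\tag{4}$$
In this proof, implied constants depend only on $B$, and $\gamma_0$ is sufficiently small in terms of $B$ and $\delta$. Put $\beta=\varepsilon/\gamma^2=\gamma/\sqrt s$. By (H1), an event on $[2,2B-1]$ that has probability $O(\beta)$ under one measure has probability $O(\beta)$ under both.

**Step 1: the matrices.** For $2\le j\le2B-2$, define
$$L_j(x,y)=|\{u:f_j(u,y)=x\}|,\qquad R_j(x,y)=|\{z:f_{j+1}(x,z)=y\}|.$$
Then
$$\sum_xL_j(x,y)=s,\qquad\sum_yR_j(x,y)=s.\tag{5}$$
The pair $(X_j,X_{j+1})$ has law $R_j/s^2$ under $\mu_j$ and law $L_j/s^2$ under $\mu_{j+1}$. For $j\le2B-3$, the triple $(X_j,X_{j+1},X_{j+2})$ takes the value $(x,y,z)$ with probability
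$$\frac{\mathbf 1[y=f_{j+1}(x,z)]}{s^2}\ \text{ under }\mu_j,\qquad\frac{L_j(x,y)R_{j+1}(y,z)}{s^3}\ \text{ under }\mu_{j+1}.\tag{6}$$

Taking marginals does not increase $\mathfrak h$, so (H2) applies to these pairs and triples. Evaluate $L_j$ and $R_j$ at $(X_j,X_{j+1})$. With probability $1-O(\beta)$, all the ratios $L_j/R_j$ and $L_jR_{j+1}/s$ lie in $[e^{-\gamma},e^\gamma]$. On this event $R_2/R_6=e^{O(\gamma)}$.

Under $\mu_2$, the variables $R_2$ and $R_6$ are independent, since they are functions of $(X_2,X_4)$ and $(X_6,X_8)$. Averaging over the value of $R_6$ gives a constant $\rho\in[1,s]$ such that $R_2=\rho e^{O(\gamma)}$ with probability $1-O(\beta)$.

Put $d_j=s/\rho$ for even $j$ and $d_j=\rho$ for odd $j$. Thus $d_j\ge1$ and $d_jd_{j+1}=s$. Propagating the ratios along the path, we find $C_1=C_1(B)$ such that the sets
$$A_j=\Big\{(x,y):\ L_j(x,y),\,R_j(x,y)\in\Big[e^{-C_1\gamma}\frac s{d_j},\ e^{C_1\gamma}\frac s{d_j}\Big]\Big\}$$
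satisfy, under both measures,
$$\Pr\big((X_j,X_{j+1})\notin A_j\big)=O(\beta).\tag{7}$$
We may assume $e^{C_1\gamma}\le2$. By (5), the row and column sums of $A_j$ are at most $2d_j$. By (7), $m_j=(1+O(\gamma))d_j$.

Call $(x,y,z)$ a *walk* if $(x,y)\in A_j$ and $(y,z)\in A_{j+1}$. Then
$$\begin{aligned}\|A_jA_{j+1}-J\|\le{}&|\{(x,z):(x,f_{j+1}(x,z),z)\text{ is not a walk}\}|\\&+|\{\text{walks }(x,y,z):y\ne f_{j+1}(x,z)\}|.\end{aligned}\tag{8}$$
The first term is $O(\beta s^2)$ by (6) and (7). Each walk has $\mu_{j+1}$-probability at least $1/(4s^2)$, and the walks in the second term are failures at $j+1$. So the second term is at most $4\varepsilon s^2$. Hence $\|A_jA_{j+1}-J\|=O(\beta s^2)$.

**Step 2: the integer $\ell$.** By Lemma 5, $m_{10}m_{11}=s(1+O(\beta))$. So some $j_0\in\{10,11\}$ has $m_{j_0}\le\sqrt s+O(\gamma)$. Call the edge $(j,j+1)$ *thin* if $j\equiv j_0\pmod2$, and put $d=d_{j_0}$. Then $1\le d\le2\sqrt s$, so $\beta d=O(\gamma)$.

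For each thin edge with $3\le j\le2B-4$, apply Lemma 5 to $A_{j-1},\dots,A_{j+2}$. This gives an integer $\ell_j$ with
$$\sum_x|\operatorname{row}_j(x)-\ell_j|+\sum_y|\operatorname{col}_{j+2}(y)-\ell_j|=O(\gamma s).$$
Both $\ell_j$ and $\ell_{j+2}$ are within $O(\gamma)$ of $m_{j+2}$. So all these integers have a common value $\ell$, and $\ell=m_{j_0}+O(\gamma)$. Consequently
$$\ell=(1+O(\gamma))d,\qquad1\le\ell\le\sqrt s+\tfrac14.$$

Call the vertices in $[10,2B-9]$ *inner*. For each thin edge $(j,j+1)$ between inner vertices, we have shown that
$$\text{all but }O(\gamma s)\text{ rows and columns of }A_j\text{ contain exactly }\ell\text{ ones}.\tag{9}$$

Reversing the path interchanges the roles of $L$ and $R$, transposes the matrices, and preserves these conclusions. We may therefore assume that the thin edges are the edges $(i,i+1)$ with $i$ free for $\mu$.

Let $v_1<\dots<v_{B-10}$ be the first $B-10$ inner free vertices. Let $e_i$ be the $\mu$-probability of failure at $i$. Failures at vertices in one residue class modulo $6$ are independent, and three classes are free. Therefore
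$$\sum_ie_i\le-3\ln(1-E)\le6E.\tag{10}$$

**Step 3: lists with small error.** We claim that for each $i\in\{v_1,\dots,v_{B-10}\}$ there is an $\ell$-list $\Lambda$ with
$$\mu\big(X_{i+2}\notin\Lambda(X_{i+3})\big)\le4e_i+2e_{i+2}.\tag{11}$$
The point is that this bound has no error term involving $\beta$.

Let $\Gamma$ be the set of pairs $(x,y)$ such that $f_i(f_{i-1}(u,x),y)=x$ for at least $s/2$ values of $u$. The colour $X_{i-2}$ is uniform and independent of $(X_i,X_{i+1})$, so
$$\mu\big((X_i,X_{i+1})\notin\Gamma\big)\le2e_i.$$

Call $x$ *typical* if $(f_{i-1}(u,x),x)\in A_{i-1}$ for at least $3s/4$ values of $u$. By (7), all but $O(\beta s)$ colours are typical.

Suppose that $x$ is typical and $(x,y)\in\Gamma$. For at least $s/4$ values of $u$, the colour $z=f_{i-1}(u,x)$ satisfies both $(z,x)\in A_{i-1}$ and $f_i(z,y)=x$. Each such $z$ arises from $L_{i-1}(z,x)\le2s/d_{i-1}=2d$ values of $u$. Hence $L_i(x,y)\ge s/(8d)$, and so $(x,y)$ has probability at least $1/(8ds)$ under $\mu_{i+1}$.

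By (7), the typical rows therefore contain only $O(\beta ds)=O(\gamma s)$ elements of $\Gamma\setminus A_i$ in total. Together with (9), this shows that at least $s/2$ rows of $\Gamma$ have at most $\ell$ elements.

Consider the event that $(X_i,X_{i+1})\notin\Gamma$ or vertex $i+2$ fails. It has probability at most $2e_i+e_{i+2}$. So there is a colour $x^*$ whose row in $\Gamma$ has at most $\ell$ elements, and for which this event has conditional probability at most $4e_i+2e_{i+2}$ given $X_i=x^*$. Put
$$\Lambda(z)=\{f_{i+2}(y,z):(x^*,y)\in\Gamma\}.$$
Then (11) holds conditionally on $X_i=x^*$. Since $(X_{i+2},X_{i+3})$ is independent of $X_i$, it holds unconditionally.

Taking $i=v_1,v_3,v_5$ in (11) proves (ii).

**Step 4: an exact inequality for lists.** For $i\in\{v_1,\dots,v_{B-10}\}$, let $Z_i$ be the event that no free vertex $j$ with $i<j\le v_{B-10}$ fails. Let $W_i$ be the maximum, over $\ell$-lists $\Lambda$, of
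$$\mu\big(Z_i\text{ and }X_i\in\Lambda(X_{i+1})\big).$$
Fix $i>v_1$ and put $\pi(x,y)=\mu(Z_i,\ X_i=x,\ X_{i+1}=y)$. For each $y$, arrange these numbers as $\pi_1(y)\ge\dots\ge\pi_s(y)$. Then $W_i=\sum_y\sum_{j\le\ell}\pi_j(y)$. Note that $\ell<s$. We claim that
$$W_{i-2}\le W_i-\ell\,\theta(\ell)\sum_y\big(\pi_\ell(y)-\pi_{\ell+1}(y)\big).\tag{12}$$

Let $\Lambda$ attain $W_{i-2}$. Condition on the colours of all free vertices $j\ge i$. This determines whether $Z_i$ holds, and it determines $(X_i,X_{i+1})=(x,y)$. If $i$ does not fail and $X_{i-2}\in\Lambda(X_{i-1})$, then $X_{i-2}$ lies in
$$\bigcup_{z:\ f_i(z,y)=x}\Lambda(z),$$
a set of size at most $\ell L_i(x,y)$. Since $X_{i-2}$ is still uniform,
$$W_{i-2}\le\sum_{x,y}\pi(x,y)\min\big(1,\ell L_i(x,y)/s\big).\tag{13}$$

Fix $y$. Let $b_1,\dots,b_s$ be the integers $L_i(x,y)$, listed in the order used for the $\pi_j(y)$. They sum to $s$. Put $c_j=\min(1,\ell b_j/s)$ and $\sigma=\sum_{j\le\ell}(1-c_j)$. Since $\sum_jc_j\le\ell$, we have $\sum_{j>\ell}c_j\le\sigma$. Therefore
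$$\sum_j\pi_j(y)c_j\le\sum_{j\le\ell}\pi_j(y)-\sigma\big(\pi_\ell(y)-\pi_{\ell+1}(y)\big).\tag{14}$$

To bound $\sigma$, recall that $s=q\ell+t$. Let $g$ be the number of $j\le\ell$ with $b_j\ge q+1$.

- If $g\le t$, then each of the other $\ell-g$ indices contributes at least $t$ to $s\sigma$. So $s\sigma\ge t(\ell-t)$.
- If $g>t$, use $\sum_{j\le\ell}(s-\ell b_j)\ge0$. The positive terms sum to $s\sigma$, and $g$ terms are at most $-(\ell-t)$. So again $s\sigma\ge t(\ell-t)$.

Thus $\sigma\ge\ell\theta(\ell)$. Now (13) and (14) give (12).

**Step 5: summation.** Suppose column $y$ of $A_i$ has exactly $\ell$ ones. Then
$$\pi_\ell(y)\ge\frac{e^{-C_1\gamma}}{ds}-\mu(Z_i^c,\ X_{i+1}=y),\qquad\pi_{\ell+1}(y)\le\mu\big((X_i,X_{i+1})\notin A_i,\ X_{i+1}=y\big).$$
The other columns contribute nonnegatively to the sum in (12). By (7) and (9), and since $E\le\beta=O(\gamma/d)$,
$$\sum_y\big(\pi_\ell(y)-\pi_{\ell+1}(y)\big)\ge\frac{1-O(\gamma)}d-E-O(\beta)\ge\frac{1-O(\gamma)}\ell.$$
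Hence
$$W_{i-2}\le W_i-(1-O(\gamma))\theta(\ell).\tag{15}$$

By (10), some $j\le\sqrt B$ has $e_{v_j}+e_{v_{j+1}}\le12E/\sqrt B$. Then (11) gives $W_{v_{j+1}}\ge1-E-48E/\sqrt B$. Also $W_{v_{B-10}}\le1$. Summing (15) between these two vertices gives
$$E\big(1+48/\sqrt B\big)\ge\big(B-11-\sqrt B\big)(1-O(\gamma))\theta(\ell).$$
By (4), this proves (i) when $\gamma_0$ is small enough. ∎

## 5. The upper bounds in Theorem 1

**Proposition 7.** For every $\delta\in(0,1)$ there are $\eta\in(0,1)$ and $k_1$ such that, for all $s\ge2$ and $k\ge k_1$,
$$\Delta(2k+1,s)\le\eta k/\sqrt s\quad\Longrightarrow\quad M(2k+1,s)\le s^kF_s((1-\delta)k).$$

*Proof.* Put $\delta'=\delta/5$, and take $B,\gamma_0$ from Proposition 6 for $\delta'$. Fix $0<\gamma\le\gamma_0$ with $\gamma^3\le\min(1/6,\delta'/2)$. Put $\varepsilon=\gamma^3/\sqrt s$ and $\eta=\delta'\gamma^3/B$. Let $X$ be a uniformly random fixed point of an optimal protocol.

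*Choosing a block.* Take $\lfloor(k-2)/B\rfloor$ consecutive disjoint blocks of $2B$ vertices. Call a block $I$ *good* if $\varepsilon(I)\le\varepsilon$. By Lemma 4(i), at most $\Delta/\varepsilon\le\delta'k/B$ blocks are not good. So, for $k_1$ large, the number $Q$ of good blocks satisfies
$$Q\ge(1-\delta')k/B-2\ge(1-2\delta')k/B+19.\tag{16}$$

Every good block satisfies the hypotheses of Proposition 6. To see this, let $S$ be an alternating class, $\mu_S$ the measure with $S$ free, and $E_S$ its failure probability. The vector $X_S$ only takes values that produce no failure. So $H(X_S)\le B\ln s+\ln(1-E_S)$, which gives $E_S\le\varepsilon_S\le\varepsilon$.

Next, the relative entropy of $X_S$ from the uniform distribution is $\varepsilon_S$. On the interior of the block, the law of $X$ and the measure $\mu_S$ are the images of these two distributions under the same map. So they satisfy $\mathfrak h\le\varepsilon_S$. By the triangle inequality, the two path measures satisfy $\mathfrak h\le(\sqrt{\varepsilon_S}+\sqrt{\varepsilon_{S'}})^2\le2\varepsilon$ there.

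Among all good blocks and both of their classes, choose one with the least failure probability $E$. Apply Proposition 6 to it, reversing the cycle if necessary. We obtain $\ell$, vertices $i_1,i_2,i_3$ and lists $\Lambda_1,\Lambda_2,\Lambda_3$. Put $\tau=6E$ and $\theta=\theta(\ell)$. Note that $s\tau^2\le36\gamma^6\le1$.

*Counting fixed points.* For any vertex $i$, a fixed point is determined by its $k+1$ coordinates in
$$S_i=\{i+1,i+3,\dots,i+n\}\subset\mathbb Z_n.$$
This set contains $i+1,i,i-2,i-4,\dots$. If $i$ is in the chosen block, then $S_i$ meets every other good block in an alternating class. The colours on that class must produce no failure. By the choice of $E$, this restricts them to a set of density at most $1-E$.

Say that a fixed point $x$ is *listed at $j$* if $x_{i_j}\in\Lambda_j(x_{i_j+1})$. Being listed at $j$ restricts $(x_{i_j},x_{i_j+1})$ to a set of density at most $\ell/s$. Not being listed at $j$ restricts $(x_{i_j},x_{i_j+2})$ to a set of density at most $\tau$, by Proposition 6(ii).

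Count the fixed points first listed at $j$ using the coordinates $S_{i_j}$. Count those never listed using $S_{i_3+2}$. In each of these four counts, the restrictions involve disjoint sets of coordinates, so their densities multiply. Hence
$$\begin{aligned}M(n,s)&\le s^{k+1}\Big(\frac\ell s(1+\tau+\tau^2)+\tau^3\Big)(1-E)^{Q-1}\\&\le s^k\ell\,(1+3\tau)(1-E)^{Q-1}\ \le\ s^k\ell\,e^{-(Q-19)E}.\end{aligned}$$
By (16) and Proposition 6(i),
$$M(n,s)\le s^k\ell\,e^{-(1-3\delta')k\theta}.$$

*Comparing with $F_s$.* Since $\ell\le\sqrt s+\frac14$, we have $\ell\le\lceil\sqrt s\rceil$. If $\ell>\sqrt s$, then $0<\ell^2-s\le\ell/2$, so (2) gives $\ell/w(\ell)=\ell^2/s\le1+2\theta$. Thus $\ell\le w(\ell)e^{2\theta}$ in all cases.

Also $\theta\le E/(1-\delta')\le\delta'$, so $\theta\ge-(1-\delta')\ln(1-\theta)$. For $k\ge2/\delta'$ we conclude that
$$M(n,s)\le s^kw(\ell)e^{-(1-4\delta')k\theta}\le s^kw(\ell)(1-\theta)^{(1-5\delta')k}\le s^kF_s((1-\delta)k).\qquad∎$$

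**Proof of Theorem 1(b).** Take $\eta,k_1$ from Proposition 7 with $\delta=1/2$. Put $c=\eta/2$ and $k_0=\max(k_1,8/\eta)$. If $\Delta\le\eta k/\sqrt s$, the proposition gives the result, since $F_s$ is nonincreasing.

Otherwise take $\ell=\lfloor\sqrt s\rfloor$. Then $\sqrt s/\ell\le1+1/\ell\le e^{2/\sqrt s}$ and $\theta(\ell)\le1/(4\sqrt s)$. By (2),
$$F_s(ck)\ge\sqrt s\exp\Big(-\frac{2+ck/2}{\sqrt s}\Big)\ge\sqrt s\exp\Big(-\frac{\eta k}{2\sqrt s}\Big)\ge\sqrt s\,e^{-\Delta/2}=\frac{M(n,s)}{s^k}.\qquad∎$$

**Proof of Theorem 1(c).** It suffices to check the hypothesis of Proposition 7. For large $s$, put
$$m=\lceil\sqrt s\rceil,\qquad j=\big\lceil\sqrt{m^2-s}\,\big\rceil=O(s^{1/4}),\qquad\ell=m-j.$$
Then $0\le s-\ell(m+j)\le2j$, so $\theta(\ell)=O(s^{-3/4})$. Also $|\ln(s/\ell^2)|=O(s^{-1/4})$. By (3),
$$\frac{\Delta\sqrt s}k=O\Big(\frac{s^{1/4}}k+s^{-1/4}\Big).$$
This is at most $\eta$ if $s\ge s_0(\delta)$ and $K$ is large. For $s<s_0(\delta)$, use $\Delta\le\ln s$, which is (3) with $\ell=1$, and enlarge $K$. ∎

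## 6. Proof of Theorem 2

**(a)** At $k=(N(s)-1)/2$, Theorem 1(a) gives $F_s(k)\le a$, so $k\ge T(s)$. Conversely, Theorem 1(a) and (b) give (1) whenever $k\ge\max(k_0,T(s)/c)$.

**(b)** By Theorem 1(c), equation (1) holds whenever $k\ge\max(Ks^{1/4},T(s)/(1-\delta))$. After renaming $\delta$, this is the stated bound. With (a), it gives $N(s)\sim2T(s)$ along any sequence on which $T(s)/s^{1/4}\to\infty$.

If $\ell=\lfloor\sqrt s\rfloor>a$, then $\ln(\ell/a)\ge(\ell-a)/\sqrt s$ and $-\ln(1-\theta(\ell))\le1/(2\sqrt s)$. So in all cases
$$T(s)\ge2\big(\lfloor\sqrt s\rfloor-a\big).$$
Thus $N(s)\sim2T(s)$ on the set of $s$ with $a\le\sqrt s-s^{1/3}$. This set contains all large primes. Every large $s$ outside it has the form $a(a+u)$ with $a\le\sqrt s$ and $0\le u\le4s^{1/3}$. There are only $O(x^{5/6})$ such $s\le x$, so the set has density one.

**(c)** If $\ell\nmid s$, then $\theta(\ell)\ge(\ell-1)/(\ell s)$. Hence
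$$T(s)\le s\max_{2\le\ell\le\lceil\sqrt s\rceil}\frac{\ell\ln\ell}{\ell-1}\le s\big(1+\ln\lceil\sqrt s\rceil\big).$$
By (b), $N(s)\le(1+o(1))s\ln s$.

For the lower bound, fix $0<\alpha<1/2$ and put $Y=x^\alpha$. Let $\pi(x;\ell,1)$ count the primes $p\le x$ with $p\equiv1\pmod\ell$. The Bombieri–Vinogradov theorem [4, Chapter 28] implies
$$\sum_{\ell\le Y}\Big|\pi(x;\ell,1)-\frac{\operatorname{li}x}{\varphi(\ell)}\Big|=O_\alpha\Big(\frac x{\ln^2x}\Big).$$
Since $\varphi(\ell)\le\ell$, it follows that $\sum_{Y/2<\ell\le Y}\pi(x;\ell,1)\ge x/(2\ln x)$ for large $x$. Primes $p\le Y^2$ contribute only $O(Y^2)$ to this sum. So there are a prime $p\in(Y^2,x]$ and an integer $\ell\in(Y/2,Y]$ dividing $p-1$.

For $s=p$ we have $a=1$, $w(\ell)=\ell$ and $\theta(\ell)<1/p$. Therefore
$$N(p)\ge2T(p)\ge2(p-1)\ln\ell\ge2(p-1)(\alpha\ln p-\ln2).$$
Let $x\to\infty$ and then $\alpha\to1/2$. ∎

## 7. Proof of Theorem 3

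**(a), upper bound.** Let $\ell^2$ be the square nearest to $s$. Since $D(s)\le s/2$, (2) and (3) give
$$\Delta\le\Delta_0\le(2+4k)D(s)/s=2nD(s)/s.\tag{17}$$

**(a), lower bound.** Implied constants may now depend on $n$. We may assume $\Delta\le1$. Let $X$ be a uniformly random fixed point of an optimal protocol. Let $r_i$, $p_i$ and $P_i$ be the laws of $X_i$, $(X_i,X_{i+1})$ and $(X_{i-1},X_i,X_{i+1})$. Define the distributions
$$U_i(x,y,z)=\frac{\mathbf 1[y=f_i(x,z)]}{s^2},\qquad V_i(x,y,z)=\frac{p_{i-1}(x,y)\,p_i(y,z)}{r_i(y)},$$
with $V_i=0$ where $r_i(y)=0$.

The three terms in Lemma 4(ii) are $\mathrm{KL}(r_i\|\text{uniform})$, $\mathrm{KL}(P_i\|U_i)$ and $\mathrm{KL}(P_i\|V_i)$. So each is at most $\Delta$. Put $\xi_i=\ln\big(s^{3/2}p_i(X_i,X_{i+1})\big)$. By (H2) with $\gamma=1$, with probability $1-O(\Delta)$ we have
$$|\ln(s\,r_i(X_i))|\le1\quad\text{and}\quad|\xi_{i-1}+\xi_i|\le3\qquad\text{for all }i.$$
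Since $n$ is odd, an alternating sum around the cycle then gives $|\xi_i|\le3n/2$ for all $i$. Define
$$A_i=\{(x,y):\ p_i(x,y)\ge e^{-3n/2}s^{-3/2},\ \ r_i(x)\le e/s,\ \ r_{i+1}(y)\le e/s\}.$$
Then $p_i(A_i)=1-O(\Delta)$, and all row and column sums of $A_i$ are $O(\sqrt s)$.

Apply the bound (8) to $A_{i-1}A_i$. By (H1), the triples that are not walks have $U_i$-measure $O(\Delta)$, so the first term is $O(\Delta s^2)$. Also by (H1), the triples with $y\ne f_i(x,z)$ have $V_i$-measure at most $2\Delta$. Every walk has $V_i$-measure at least $e^{-3n-1}s^{-2}$, so the second term is $O(\Delta s^2)$ as well.

Thus Lemma 5 applies to any four consecutive matrices, with all $d_j=\sqrt s$ and $\beta=O(\Delta)$. For each $i$, it shows that $m_i$ and $m_{i+2}$ are within $O(\Delta\sqrt s)$ of a common integer. Since $n$ is odd, all the $m_i$ are within $O(\Delta\sqrt s)$ of a single integer $\ell$.

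The lemma also gives $m_0m_1=s+O(\Delta s)$. Since $m_i=O(\sqrt s)$ and $\Delta\le1$, we get $\ell^2=s+O(\Delta s)$. Hence $D(s)=O(\Delta s)$, as required.

**(b)** The upper bound is (3). For $k\ge k_0$, Theorem 1(b) gives
$$\Delta\ge\ln s-2\ln F_s(ck)=\min_\ell\Big(|\ln(s/\ell^2)|-2ck\ln(1-\theta(\ell))\Big)\ge c\,\Delta_0.$$
For each of the finitely many $k<k_0$, part (a) and (17) give $\Delta\ge c_n\Delta_0/(2n)$. ∎

## References

1. R. Atkins, P. Rombach, F. Skerman, Guessing numbers of odd cycles, *Electron. J. Combin.* 24(1) (2017), P1.45; arXiv:1602.03586.
2. Z. Bar-Yossef, Y. Birk, T. S. Jayram, T. Kol, Index coding with side information, *IEEE Trans. Inform. Theory* 57 (2011), 1479–1494.
3. D. Christofides, K. Markström, The guessing number of undirected graphs, *Electron. J. Combin.* 18(1) (2011), P192.
4. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
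5. O. Elishco, A. Barg, Recoverable systems, arXiv:2010.00589.
6. G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, *Math. Systems Theory* 3 (1969), 320–375.
7. D. E. Knuth, Notes on central groupoids, *J. Combin. Theory* 8 (1970), 376–390.
8. S. Riis, Information flows, graphs and their guessing numbers, *Electron. J. Combin.* 14(1) (2007), R44.
9. S. Riis, Term Coding: an entropic framework for extremal combinatorics and the guessing-number sandwich theorem, arXiv:2601.16614.
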